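\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\let\epsilon\varepsilon

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Independent defect and strong local monomialization]{An elementary counterexample to strong local monomialization with independent defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cutkosky's theorem that strong local monomialization can fail in a tower of two independent defect Artin-Schreier extensions. The example is the quotient of the affine plane by the translation group $\FF_p^2$, with a valuation defined by a single recursion.
\end{abstract}

\maketitle

\section{Introduction}

Let $R\rightarrow S$ be an extension of algebraic regular local rings whose quotient fields form a finite extension, and let $\mu$ be a valuation dominating both rings. In characteristic zero, blowing up along $\mu$ puts the extension into a monomial form \cite{C1}. This form can be refined to what is called a strong local monomialization \cite{C1}, \cite{CP}. When the rings have dimension two and $\mu$ has rational rank 1, the refined form is
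\begin{equation}\label{strong}
u=\delta x^a,\qquad v=y,
\end{equation}
where $u,v$ and $x,y$ are regular parameters of the lower and upper ring after blowing up, $\delta$ is a unit and $a$ is a positive integer.

In positive characteristic even a monomial form need not exist \cite{C2}. For surfaces, Cutkosky and Piltant showed that any failure is caused by the defect.

\begin{Theorem}[{\cite[Theorem 7.35]{CP}}]
In a finite separable extension of two dimensional algebraic function fields over an algebraically closed field, strong local monomialization holds along every valuation at which the extension is defectless.
\end{Theorem}

They also found a tower of two defect Artin-Schreier extensions in which (\ref{strong}) is never reached \cite[Theorem 7.38]{CP}. Kuhlmann \cite{K1} divides defect Artin-Schreier extensions into dependent and independent ones, the latter being regarded as milder. Both steps of the Cutkosky-Piltant tower are dependent \cite{EG}, \cite{C3}, and it was left open in \cite{EG} whether the same failure can occur with independent defect.

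Cutkosky proved that it can \cite[Theorem 4.1]{C4}. He builds three interlocking sequences of blowups by induction, using the transformation theorems of \cite{C3} to control the Jacobian ideals and the higher order terms. Independence then comes from a formula of Kuhlmann and Piltant for the distance, and (\ref{strong}) is excluded by a case analysis.

In Theorem \ref{Main} we prove this result with a different example, for which none of these tools is needed. Starting from two indeterminates $X_0,X_1$ over a field $k$ of characteristic $p$, set
\begin{equation}\label{rec}
X_{n+1}=X_{n-1}-(X_n^p-X_n)\qquad (n\ge 1),
\end{equation}
and give $X_n$ the value $-p^{-n}$. Let $K$ be the subfield of $k(X_0,X_1)$ fixed by the translations in $\FF_p^2$. The tower is
$$
K\rightarrow K(X_0)\rightarrow K(X_0,X_1).
$$
Each $X_n$ differs from $X_0$ or $X_1$ by an element of $K$, and the values of the $X_n$ tend to zero. This gives independence. The quadratic transforms along the valuation can be listed explicitly, and none of them has a translation invariant regular parameter. This rules out the equation $v=y$ in (\ref{strong}), whatever blowups are made in $K$.

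Several ingredients come from earlier work. The equation of the first extension is the one used in \cite[Theorem 7.38]{CP}, where the valuation is also given by a recursion, though a different one. The expansion in Lemma \ref{Val} is a standard device in the theory of key polynomials and generating sequences \cite{M}, \cite{Sp}. Approximation of an Artin-Schreier root with errors of value $-p^{-n}$ is the mechanism of Abhyankar's classical example of defect; see \cite[Example 3.12]{K2}. Finally, (\ref{rec}) is the iteration of a H\'enon automorphism of the plane. Our valuation is a characteristic $p$ analogue of an eigenvaluation of Favre and Jonsson \cite{FJ}, and the blowups in Lemma \ref{Quad} follow the pattern described for complex H\'enon maps by Hubbard, Papadopol and Veselov \cite{HPV}. What we add is the choice of a H\'enon map commuting with $\FF_p^2$, and the argument with invariants in Proposition \ref{Inv}. The proof of Theorem \ref{Main} uses only basic commutative algebra and valuation theory.

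\section{Preliminaries}

\subsection{Notation}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$, valuations are trivial on $k$, and $\wp(X)=X^p-X$. We write $m_T$ for the maximal ideal of a local ring $T$. A local ring $T$ dominates a local subring $R$ if $m_R\subset m_T$, and a valuation dominates $T$ if its valuation ring does. An algebraic local ring of a function field $M$ is a local ring, essentially of finite type over $k$, with quotient field $M$.

\subsection{Quadratic transforms}\label{SubQuad}
Let $\mu$ be a valuation with residue field $k$ of a two dimensional algebraic function field $M$. Suppose that $\mu$ dominates an algebraic regular local ring $T$ of $M$, with regular parameters $x,y$ such that $\mu(x)\le\mu(y)$. The quadratic transform of $T$ along $\mu$ is the localization of $T[y/x]$ at the center of $\mu$. It is again regular of dimension two, and it depends only on $T$ and $\mu$.

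The height one primes of $T$ are principal, so blowing them up changes nothing. Hence the rings obtained from $T$ by monoidal transforms along $\mu$ are exactly its iterated quadratic transforms along $\mu$, among which we count $T$ itself.

Suppose that $\mu$ has rational rank 1, and that $A$ and $C$ are algebraic regular local rings of $K$ and $M$, where $M/K$ is finite, $\mu$ dominates $C$ and $C$ dominates $A$. A strong local monomialization above $A\rightarrow C$ along $\mu$ is then a dominant extension $R\rightarrow T$ of iterated quadratic transforms of $A$ and $C$ along $\mu$ which has the form (\ref{strong}).

\subsection{Artin-Schreier extensions and their distances}\label{SubAS}
We follow \cite{K1}. Let $F=E(\Theta)$ be an extension of degree $p$ with $\wp(\Theta)\in E$, and let $\mu$ be a valuation of $F$. This is a defect extension if $\mu$ is the only extension of $\mu|E$ to $F$ and $F/E$ is immediate, that is, the value group and residue field do not change.

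The distance of a defect extension is the cut, in the divisible hull of the value group, whose lower set is the least initial segment containing $\mu(\Theta-c)$ for all $c\in E$. The extension is dependent if there is an immediate purely inseparable extension $E(\eta)$ of degree $p$ such that $\mu(\Theta-\eta)$ lies above this cut. Otherwise it is independent. These notions do not depend on the choice of $\Theta$ \cite[Lemma 4.1]{K1}.

The distance is $0^-$ when its lower set consists exactly of the negative elements. \emph{A defect extension of distance $0^-$ is independent.} This is a case of \cite[Proposition 4.2]{K1}, and can be seen directly. If $\eta^p\in E$, then $c=\eta^p-\wp(\Theta)$ lies in $E$ and $(\Theta-\eta)^p=\Theta-c$. Thus $\mu(\Theta-\eta)<0$.

\section{Calculations in a Galois extension of degree $p^2$}\label{SecCalc}

Let $P=k[X_0,X_1]$ be a polynomial ring with quotient field $M$, and define $X_n\in P$ by (\ref{rec}). Equivalently,
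\begin{equation}\label{back}
X_{n-1}=X_n^p-X_n+X_{n+1}\qquad(n\ge1).
\end{equation}
It follows that $P=k[X_n,X_{n+1}]$ for all $n\ge0$.

Let $(b,c)\in G=\FF_p^2$ act on $M$ by $X_0\mapsto X_0+b$, $X_1\mapsto X_1+c$. Since $\wp$ is additive and vanishes on $\FF_p$, induction shows that $(b,c)$ adds $b$ to every $X_n$ of even index and $c$ to every $X_n$ of odd index. Let $K=M^G$. Then $[M:K]=p^2$ and $\wp(X_n)\in K$ for all $n$. Comparing degrees gives $K=k(\wp(X_0),\wp(X_1))$.

\begin{Lemma}\label{Val}
There is a $G$-invariant valuation $\mu$ of $M$, with value group $\ZZ[1/p]$ and residue field $k$, such that $\mu(X_n)=-p^{-n}$ for all $n\ge0$.
\end{Lemma}

\begin{proof}
By (\ref{rec}), for $n\ge1$ the element $X_n$ is a polynomial in $X_1$ over $k[X_0]$ of degree $p^{n-1}$, with leading coefficient $\pm1$. Writing degrees in base $p$, we see that the finite products
$$
X^a=X_0^{a_0}X_1^{a_1}X_2^{a_2}\cdots,\qquad a_0\ge0,\quad 0\le a_n<p\ \mbox{ for }n\ge1,
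$$
form a $k$-basis of $P$. Their weights $|a|=\sum_n a_np^{-n}$ are pairwise distinct. For $0\ne f=\sum c_aX^a\in P$, define
$$
\mu(f)=-\max\{|a| : c_a\ne0\}.
$$

Let $\deg_N$ be the total degree on $P=k[X_N,X_{N+1}]$. Descending induction in (\ref{back}) gives $\deg_NX_n=p^{N-n}$ for $n\le N$. So for large $N$, the terms of $f$ have the distinct degrees $p^N|a|$, and
$$
\mu(f)=-p^{-N}\deg_Nf .
$$
Each $-\deg_N$ is a valuation, and it is $G$-invariant because $G$ adds constants to $X_N$ and $X_{N+1}$. Hence $\mu$ is a $G$-invariant valuation, and its value group on $M$ is $\ZZ[1/p]$.

If two nonzero polynomials $f,h$ have the same value, then they have the same basis element of largest weight. Thus $\mu(f/h-c)>0$ for some $c\in k$, and the residue field is $k$.
\end{proof}

If $M=k(x,y)$ and $\mu(x),\mu(y)\ge0$, let $D(x,y)$ denote the localization of $k[x,y]$ at the center of $\mu$. When both values are positive, this is the regular local ring $k[x,y]_{(x,y)}$. We will use two rules:
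\begin{enumerate}
\item[(i)] if $0<\mu(x)\le\mu(y)$, the quadratic transform of $D(x,y)$ along $\mu$ is $D(x,y/x)$;
\item[(ii)] if $\mu(y)=0$, then $D(x,y)=D(x,1/y)$.
\end{enumerate}
Let $C=D(1/X_1,1/X_0)$.

\begin{Lemma}\label{Quad}
Every iterated quadratic transform of $C$ along $\mu$ has regular parameters
$$
x=1/X_n,\qquad y=(X_{n+\epsilon}\,x^j)^{\epsilon}
$$
for some $n\ge1$, $j\ge0$ and $\epsilon\in\{1,-1\}$.
\end{Lemma}

\begin{proof}
Fix $n\ge1$, and set
$$
x=1/X_n,\qquad y_j=(X_{n-1}x^j)^{-1},\qquad z_j=X_{n+1}x^j .
$$
Then $\mu(x)>0$, $\mu(y_j)=(p-j)\mu(x)$ and $\mu(z_j)=(j-\frac1p)\mu(x)$. We claim that each arrow in
\begin{multline*}
D(x,y_0)\rightarrow D(x,y_1)\rightarrow\cdots\rightarrow D(x,y_{p-1})\\
\rightarrow D(x,z_p)\rightarrow\cdots\rightarrow D(x,z_1)\rightarrow D(1/X_{n+1},X_{n+1}/X_n)
\end{multline*}
is a quadratic transform along $\mu$.

Since $y_j/x=y_{j+1}$ and $z_j/x=z_{j-1}$, rule (i) gives the arrows between consecutive $y_j$ and between consecutive $z_j$. It also shows that the transform of $D(x,y_{p-1})$ is $D(x,y_p)$. Now $\mu(y_p)=0$, and (\ref{back}) gives
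$$
1/y_p=1-x^{p-1}+z_p .
$$
So $D(x,y_p)=D(x,z_p)$ by (ii). Finally, $\mu(z_1)<\mu(x)$ and $x/z_1=1/X_{n+1}$, which gives the last arrow.

The chain for $n=1$ begins with $C$, and the last ring of the chain for $n$ is the second ring of the chain for $n+1$. Therefore these chains contain all the iterated quadratic transforms of $C$. In each displayed ring both generators have positive value, so they are regular parameters, and they are of the required form.
\end{proof}

\begin{Proposition}\label{Inv}
If $T$ is an iterated quadratic transform of $C$ along $\mu$, then $K\cap m_T\subset m_T^2$.
\end{Proposition}

\begin{proof}
The group $G$ preserves $C$, since it acts on each of the parameters $t=1/X_0$, $1/X_1$ by maps $t\mapsto t/(1+ct)$ with $c\in\FF_p$. It also preserves $\mu$, and so it preserves $T$.

Take regular parameters $x,y$ of $T$ as in Lemma \ref{Quad}. Let $\sigma\in G$ add $1$ to $X_n$ and fix $X_{n\pm1}$, and let $\tau\in G$ fix $X_n$ and add $1$ to $X_{n\pm1}$. Then
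$$
\tau(x)=x,\qquad \sigma(x)=\frac{x}{1+x},\qquad \sigma(y)=y(1+x)^{-\epsilon j}.
$$
Let $f\in K\cap m_T$, and write $f=\alpha x+\beta y+h$ with $\alpha,\beta\in k$ and $h\in m_T^2$.

If $\beta\ne0$, then $x,f$ are regular parameters of $T$, both fixed by $\tau$. Then $\tau$ is the identity on the completion $\hat T=k[[x,f]]$, and hence on $M$, which is false. So $\beta=0$.

The automorphism $\sigma$ acts trivially on $m_T/m_T^2$, and therefore on $m_T^2/m_T^3$. Thus
$$
0=\sigma(f)-f\equiv\alpha(\sigma(x)-x)\equiv-\alpha x^2\pmod{m_T^3},
$$
and $\alpha=0$.
\end{proof}

\section{A tower with independent defect and no strong local monomialization}

\begin{Theorem}\label{Main}
Over every algebraically closed field $k$ of characteristic $p>0$, there are valued two dimensional algebraic function fields
$$
(K,\nu)\rightarrow(L,\omega)\rightarrow(M,\mu)
$$
and algebraic regular local rings $A$ of $K$ and $C$ of $M$, with $\mu$ dominating $C$ and $C$ dominating $A$, such that:
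\begin{enumerate}
\item[1)] $L/K$ and $M/L$ are independent defect Artin-Schreier extensions;
\item[2)] $A\rightarrow C$ has no strong local monomialization along $\mu$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take $K$, $M$, $\mu$ and $C$ from Section \ref{SecCalc}. Let $L=K(X_0)$, and let $\nu$ and $\omega$ be the restrictions of $\mu$ to $K$ and $L$. Put $s=1/X_0$ and $t=1/X_1$, so that $C=k[s,t]_{(s,t)}$, and put
\begin{equation}\label{uv}
u=\frac1{\wp(X_0)}=\frac{s^p}{1-s^{p-1}},\qquad v=\frac1{\wp(X_1)}=\frac{t^p}{1-t^{p-1}}.
\end{equation}
Then $A=k[u,v]_{(u,v)}$ is an algebraic regular local ring of $K$ dominated by $C$.

We prove 1). Let $(E,F,\Theta)$ be either $(K,L,X_0)$ or $(L,M,X_1)$. In both cases $F=E(\Theta)$ and $\wp(\Theta)\in E$. As $[M:K]=p^2$, both extensions have degree $p$.

The extensions of $\mu|E$ to $F$ are conjugate under $\mbox{Gal}(F/E)$. This group is induced by elements of $G$, which preserve $\mu$, so there is only one extension. The elements $\wp(X_n)\in K$ have values $-p^{1-n}$, so all three fields have value group $\ZZ[1/p]$. All three have residue field $k$. Hence $F/E$ is a defect extension.

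Next, $\mu(\Theta-c)<0$ for all $c\in E$. Otherwise, after adding an element of $k$ to $c$, we would have $\mu(\Theta-c)>0$. The conjugate $\Theta-c+1$ would then also have positive value, which is impossible.

On the other hand, $X_{n-1}-X_{n+1}=\wp(X_n)\in K$ for all $n\ge1$. So $\Theta-X_n\in K$ for all even $n$ if $\Theta=X_0$, and for all odd $n$ if $\Theta=X_1$. For these $n$, the element $c=\Theta-X_n$ of $E$ satisfies
$$
\mu(\Theta-c)=\mu(X_n)=-p^{-n}.
$$
These values tend to $0$. The distance is therefore $0^-$, and $F/E$ is independent by Subsection \ref{SubAS}.

We prove 2). The valuation $\mu$ has rational rank 1. By Subsection \ref{SubQuad} and (\ref{strong}), a strong local monomialization would give an iterated quadratic transform $T$ of $C$ along $\mu$ with a regular parameter lying in $K$. This contradicts Proposition \ref{Inv}.
\end{proof}

\begin{Remark}
{\rm By (\ref{uv}), the extension $A\rightarrow C$ is already monomial. It is only the strong form that cannot be attained.}
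\end{Remark}

\begin{Remark}
{\rm The construction in \cite{C4} can start from any two dimensional algebraic function field $K'$ over $k$. This is not part of the statement of the theorem, but our example has the same flexibility.

Let $A'$ be a two dimensional algebraic regular local ring of $K'$, and identify $u,v$ with regular parameters of $A'$. The ring
$$
C'=A'[s,t]/(s^p+us^{p-1}-u,\ t^p+vt^{p-1}-v)
$$
is free of rank $p^2$ over $A'$ and is local with maximal ideal $(s,t)$. So it is regular and dominates $C$. Its quotient field $M'=K'(X_0,X_1)$ is Galois over $K'$ with group $G$.

For each iterated quadratic transform $T$ of $C$ along $\mu$, let $T'$ be the localization of $C'[T]$ at the maximal ideal generated by $m_T$. The rings $T'$ form a sequence of quadratic transforms of $C'$. Each $T'$ is preserved by $G$ and has the regular parameters of $T$. The union of an infinite sequence of quadratic transforms of a two dimensional regular local ring is a valuation ring \cite[Lemma 12]{Ab}. Applying this to both sequences, we obtain a $G$-invariant extension $\mu'$ of $\mu$ to $M'$ with residue field $k$.

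The value groups of $K'$, $K'(X_0)$ and $M'$ contain $\ZZ[1/p]$ with finite index. They are therefore $p$-divisible and have no subgroup of index $p$, so both steps are immediate. Proposition \ref{Inv} and the rest of the proof of Theorem \ref{Main} now apply without change to $A'\rightarrow C'$.}
\end{Remark}

\end{document}
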